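\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\textsf{OPT}\xspace}
\newcommand{\ALG}{\textsf{ALG}\xspace}
\newcommand{\OSDoS}{\textsf{OSDoS}\xspace}
\newcommand{\rDynamic}{\textsf{r-Dynamic}\xspace}
\newcommand{\crlb}{\alpha_{\mathcal S}^*(k)}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathcal I}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Short Proofs of Tight Bounds for Posted Pricing\\ with Diseconomies of Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online $k$-selection with diseconomies of scale (\OSDoS), a seller with non-decreasing marginal costs offers up to $k$ units to a stream of buyers and is judged by social welfare. Nekouyan Jazi, Sun, Boutaba and Tan proved that no online algorithm has a competitive ratio below a constant $\crlb$, and that their mechanism \rDynamic comes within a factor $\exp(\crlb/k)$ of it. We derive both theorems, for general costs, from one identity for the expected profit of the mechanism's prices. The lower bound follows by stopping an ascending sequence of buyers at an explicit random value. The upper bound follows by comparing the run of the mechanism with a single threshold. This shorter argument also removes the factor $\exp(\crlb/k)$. Thus \rDynamic is optimal for every $k$, as its authors conjectured.
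\end{abstract}

\section{Introduction}

A seller who serves requests online often finds that each unit costs more to supply than the one before. An early sale at a low price then does two kinds of harm: it uses up capacity, and it makes later sales more expensive. Online $k$-selection with diseconomies of scale (\OSDoS) isolates this effect. There is one item, at most $k$ units of it can be made, and unit-demand buyers with valuations in a known interval $[L,U]$ respond one by one to posted prices.

Blum et al.~\cite{BGMS} and Huang and Kim~\cite{HK} studied increasing production costs in online combinatorial auctions. For a single item, Tan et al.~\cite{TYBL} found the best deterministic policy and gave a lower bound for randomized ones. Sun et al.~\cite{SNTB} found the best randomized static price. The work closest to ours is that of Nekouyan Jazi et al.~\cite{NSBT}. They established a lower bound $\crlb$, where $\mathcal S=\{L,U,f\}$ and $f$ is the cost function, and they introduced \rDynamic, which draws an independent price for each unit. They showed that \rDynamic meets the bound when $k=2$ and in the limit of large $k$, and conjectured that it does so for all $k$.

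The proofs in~\cite{NSBT} are long. The lower bound encodes an arbitrary algorithm by $k$ allocation functions, passes to a continuous limit, removes discontinuities, constructs an extremal solution and solves differential equations for it. The upper bound compares runs under different price vectors and splits into cases according to the buyers that the offline optimum serves. The case $k=2$ and general costs each need further arguments. In this paper we give one short proof of each bound, valid in all of these settings.

\subsection{Overview of Main Results and Techniques}

Our first result is the hardness theorem of~\cite{NSBT} (Theorem~3 there, and Theorem~5 for general costs; numbers refer to the arXiv version).

\begin{theorem}[Informal Statement of Theorem~\ref{thm:lower}]
For every $k\ge1$, the competitive ratio of every randomized online algorithm for \OSDoS is at least $\crlb$.
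\end{theorem}

Our second result implies all three guarantees proved there for \rDynamic (Theorem~4, Corollary~1 and Theorem~6). To our knowledge, the exact ratio was open for $k\ge3$.

\begin{theorem}[Informal Statement of Theorem~\ref{thm:upper}]
For every $k\ge1$, \rDynamic is $\crlb$-competitive.
\end{theorem}

Both proofs start from the same property of the random prices $P_1,\dots,P_k$ of \rDynamic. If exactly the units priced at most $v$ are sold, the expected profit is a $1/\crlb$ fraction of the optimal welfare from $k$ buyers of valuation $v$ (Lemma~\ref{lem:identity}).

For the lower bound, we let valuations ascend and stop them at a random value $V$. We choose the law of $V$ so that every possible value of $P_i$ is a best valuation at which to sell unit $i$. Any algorithm can then be bounded one unit at a time, and the only calculation is the sign of one derivative.

For the upper bound, we look at the highest valuation $\lambda_i$ that is still to come when unit $i$ goes on sale. The $\lambda_i$ decrease while the price ranges increase. At the level $\theta$ where they cross, the identity bounds the seller's profit, and every buyer above $\theta$ is served at a price of at most $\theta$. Weak duality then finishes the proof.

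The constant $\crlb$, the price distributions and the ascending instances are taken from~\cite{NSBT}. Our contributions are the law of $V$ and the threshold $\theta$. The proofs use no result of~\cite{NSBT} or of any other paper.

\subsection{Other Related Work}

Our lower bound is an instance of Yao's principle~\cite{Yao}. Ascending inputs that may stop at any time are standard in one-way trading~\cite{EFKT}, and Zhou et al.~\cite{ZCL} combined them with Yao's principle for online knapsack. When all costs vanish, our $V$ has the familiar equal-revenue law $\Pr(V\ge v)=L/v$. Sun et al.~\cite{SNTB} treat that case by Gronwall's inequality instead.

Our upper bound splits welfare into the seller's profit and the buyers' utility. This is the usual accounting for posted prices; see Feldman et al.~\cite{FGL}, the analysis of \textsc{Ranking} by Eden et al.~\cite{EFFS}, and~\cite{SNTB}. Bounding the offline optimum through the conjugate of the cost function follows Huang and Kim~\cite{HK}.

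Two later papers treat neighboring models. Nekouyan et al.~\cite{NSBT2} generate all prices from one seed and obtain the optimal ratio for every $k$ when there are no production costs. Sang et al.~\cite{SST} characterize optimal pricing rules for fractional allocation with convex costs and unbounded valuations.

\section{Problem Statement and Assumptions}

The marginal costs are $c_1\le\dots\le c_k$, and making $m\le k$ units costs $f(m)=c_1+\dots+c_m$. An instance is a sequence $\I=(v_1,\dots,v_T)$ of valuations in $[L,U]$, fixed in advance. The seller knows $k$ and $\mathcal S=\{L,U,f\}$, but neither $\I$ nor $T$. While stock remains, buyer $t$ is offered a price and buys one unit if the price is at most $v_t$.

Serving a set $B$ of at most $k$ buyers yields welfare $\sum_{t\in B}v_t-f(|B|)$. Let $\OPT(\I)$ be the largest such value, and let $\ALG(\I)$ be the welfare of an online algorithm. The algorithm is \emph{$\beta$-competitive} if $\OPT(\I)\le\beta\,\E[\ALG(\I)]$ for all $\I$.

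\begin{assumption}\label{ass}
$c_1<L$ and $c_k<U$.
\end{assumption}

This loses nothing relative to~\cite{NSBT}. Units of cost at least $U$ never add welfare and can be deleted, and the equations defining $\crlb$ in~\cite{NSBT} have no solution if $c_1\ge L$. The main text of that paper treats the \emph{high-value case} $c_k<L$.

Write $[k]=\{1,\dots,k\}$, $x^+=\max\{x,0\}$, and
\[
f^*(v)=\max_{0\le m\le k}\bigl(mv-f(m)\bigr)=\sum_{i=1}^k(v-c_i)^+,
\qquad
g(v)=\bigl|\{i\in[k]:c_i\le v\}\bigr|.
\]
Then $f^*(L)>0$, and $f^*(v)=f^*(L)+\int_L^v g(z)\,dz$. In particular, $f^*$ is non-decreasing and $k$-Lipschitz.

\section{Lower Bound for \OSDoS: A Random Stopping Value}\label{sec:lower}

We first state the bound, then record the identity used in both proofs, and finally construct the hard input.

\subsection{Lower Bound $\crlb$}

For $\alpha\ge1$, let $\kappa$ be the least index with $\sum_{i\le\kappa}(L-c_i)\ge f^*(L)/\alpha$. It exists because the positive terms $L-c_i$ come first and sum to $f^*(L)$. By minimality, $c_\kappa<L$, and there is a unique $\xi\in(0,1]$ with
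\begin{equation}\label{eq:xi}
\sum_{i<\kappa}(L-c_i)+\xi\,(L-c_\kappa)=\frac{f^*(L)}{\alpha}.
\end{equation}

\begin{definition}[\cite{NSBT}]\label{def:alpha}
$\crlb$ is the value $\alpha\ge1$ for which there are breakpoints
\[
L=u_0=\dots=u_{\kappa-1}\le u_\kappa\le\dots\le u_k=U
\]
with $c_i<u_{i-1}$ for all $i\in[k]$ and
\begin{equation}\label{eq:system}
\int_{u_{i-1}}^{u_i}\frac{g(z)}{\alpha\,(z-c_i)}\,dz=
\begin{cases}1-\xi,& i=\kappa,\\ 1,& \kappa<i\le k.\end{cases}
\end{equation}
\end{definition}

\begin{theorem}[Lower Bound]\label{thm:lower}
If a randomized online algorithm for \OSDoS is $\beta$-competitive, then $\beta\ge\crlb$. This holds even if the algorithm sees each valuation before deciding whether to sell.
\end{theorem}

Three remarks connect this statement with~\cite{NSBT}.
\begin{itemize}
\item In the high-value case $g\equiv k$ on $[L,U]$, so \eqref{eq:system} reads $u_\kappa-c_\kappa=(L-c_\kappa)e^{(1-\xi)\alpha/k}$ and $u_i-c_i=(u_{i-1}-c_i)e^{\alpha/k}$ for $i>\kappa$. Unrolling the recursion turns $u_k=U$ into
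\[
U=(L-c_\kappa)\,e^{\frac\alpha k(k+1-\kappa-\xi)}+c_\kappa\,e^{\frac\alpha k(k-\kappa)}
+\bigl(1-e^{\frac\alpha k}\bigr)\sum_{i=\kappa+1}^k c_i\,e^{\frac\alpha k(k-i)},
\]
which is the equation in their Theorem~3.
\item For general costs, \eqref{eq:system} is the system in their Theorem~5. There a tie in the choice of $\kappa$ is broken the other way. This replaces $(\kappa,\xi)=(m,1)$ by $(m+1,0)$ and gives the same equations.
\item Our proofs apply to any solution of Definition~\ref{def:alpha}. For completeness, Appendix~\ref{app} shows that exactly one value of $\alpha$ qualifies.
\end{itemize}
For the rest of Sections~\ref{sec:lower} and~\ref{sec:upper}, we fix $\alpha=\crlb$ and the corresponding $\kappa$, $\xi$ and $u_0,\dots,u_k$.

\subsection{Random Prices and Their Expected Profit}

\begin{definition}[Prices of~\cite{NSBT}]\label{def:prices}
The prices $P_1,\dots,P_k$ are independent. For $i<\kappa$, $P_i=L$. For $i\ge\kappa$, $P_i$ has density $g(z)/\bigl(\alpha(z-c_i)\bigr)$ on $(u_{i-1},u_i)$, and $P_\kappa$ has in addition an atom of mass $\xi$ at $L$.
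\end{definition}

By \eqref{eq:system}, these are probability distributions, and $c_i<u_{i-1}\le P_i\le u_i$. Define
\[
G_i(v)=\E\bigl[(P_i-c_i)\,\one\{P_i\le v\}\bigr],
\]
the expected profit from offering unit $i$ to a buyer of valuation $v$. Each $G_i$ is non-negative and non-decreasing.

\begin{lemma}[Profit Identity]\label{lem:identity}
For all $v\in[L,U]$, we have $\sum_{i=1}^kG_i(v)=f^*(v)/\alpha$.
\end{lemma}

\begin{proof}
The atoms at $L$ contribute $f^*(L)/\alpha$, by \eqref{eq:xi}. The density of $P_i$ times $z-c_i$ equals $g(z)/\alpha$, and the intervals $[u_{i-1},u_i]$ tile $[L,U]$. So the densities contribute $\frac1\alpha\int_L^vg(z)\,dz=\bigl(f^*(v)-f^*(L)\bigr)/\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $c(z)=c_i$ for $z\in(u_{i-1},u_i]$. Let $V\in[L,U]$ be independent of the prices and of the algorithm's random choices, with
\[
\Pr(V\ge v)=S(v):=\exp\Bigl(-\int_L^v\frac{dz}{z-c(z)}\Bigr),\qquad v\in[L,U].
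\]
This defines a distribution, with an atom at $U$, because $S$ is continuous and decreasing and $S(L)=1$.

\begin{lemma}[Best Response]\label{lem:best}
For each $i\in[k]$, the function $v\mapsto(v-c_i)S(v)$ attains its maximum over $[L,U]$ at every point of $[u_{i-1},u_i]$.
\end{lemma}

\begin{proof}
The function is continuous, and away from the breakpoints its derivative is
\[
S(v)\,\frac{c_i-c(v)}{v-c(v)}.
\]
Since marginal costs are non-decreasing, this is non-negative for $v<u_{i-1}$, zero on $(u_{i-1},u_i)$, and non-positive for $v>u_i$.
\end{proof}

Fix $\epsilon>0$. Let $\I$ consist of $k$ buyers at each of the valuations $L,L+\epsilon,L+2\epsilon,\dots$ that are at most $U$, in ascending order. Let $\I_V$ be the prefix of $\I$ formed by the valuations at most $V$. Its last $k$ buyers have valuation above $V-\epsilon$, so
\begin{equation}\label{eq:opt-lower}
\OPT(\I_V)\ge f^*(V)-k\epsilon.
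\end{equation}

Now fix the algorithm's random choices and run it on all of $\I$. Suppose it sells $m$ units, the $i$-th to a buyer of valuation $y_i$. Since the algorithm is online, on $\I_V$ it makes exactly those sales for which $y_i\le V$. Therefore
\begin{equation}\label{eq:alg-upper}
\E[\ALG(\I_V)]=\sum_{i=1}^m(y_i-c_i)S(y_i)
\le\sum_{i=1}^k\E\bigl[(P_i-c_i)S(P_i)\bigr]
=\sum_{i=1}^k\E[G_i(V)]
=\frac{\E[f^*(V)]}{\alpha}.
\end{equation}
The inequality is Lemma~\ref{lem:best}, together with $P_i>c_i$ for the unsold units. The next equality holds because both sides equal $\sum_i\E[(P_i-c_i)\one\{P_i\le V\}]$. The last one is Lemma~\ref{lem:identity}.

Average \eqref{eq:alg-upper} over the algorithm's random choices. If the algorithm is $\beta$-competitive, then \eqref{eq:opt-lower} gives $\E[f^*(V)]-k\epsilon\le(\beta/\alpha)\,\E[f^*(V)]$. The quantity $\E[f^*(V)]$ is positive and does not depend on $\epsilon$, so letting $\epsilon\to0$ yields $\beta\ge\alpha$. \qed

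\section{\rDynamic: Exact Optimality for Every Inventory Size}\label{sec:upper}

Algorithm~\ref{alg} restates the mechanism of~\cite{NSBT}. That paper writes $P_i=\phi_i(s_i)$ with independent uniform seeds $s_i$. Its pricing functions $\phi_i$ are the quantile functions of the distributions in Definition~\ref{def:prices}. For example, $\phi_i(s)=c_i+(u_{i-1}-c_i)e^{s\alpha/k}$ for $i>\kappa$ in the high-value case.

\begin{algorithm}[ht]
\caption{\rDynamic~\cite{NSBT}}\label{alg}
\begin{algorithmic}[1]
\State Draw $P_1,\dots,P_k$ as in Definition~\ref{def:prices}.
\For{$i=1,\dots,k$}
  \State Offer unit $i$ at price $P_i$ to successive buyers until one buys it or the buyers run out.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Optimality of \rDynamic}

\begin{theorem}[Upper Bound]\label{thm:upper}
For every $k\ge1$ and every instance $\I$, \rDynamic satisfies $\OPT(\I)\le\crlb\cdot\E[\ALG(\I)]$.
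\end{theorem}

The ratios proved in~\cite{NSBT} are $\crlb\exp(\crlb/k)$ in the high-value case, $\alpha^*_{\mathcal S}(2)$ in that case when $k=2$, and $\crlb\max_i\bigl(1+(u_i-c_i)/f^*(u_{i-1})\bigr)$ for general costs. Each is at least $\crlb$, so Theorem~\ref{thm:upper} implies all three. By Theorem~\ref{thm:lower}, it cannot be improved.

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $\I=(v_1,\dots,v_T)$. If $T<\kappa$, every buyer is offered $L$ and buys. This is optimal, because $c_i<L$ for $i\le\kappa$. So assume $T\ge\kappa$. Write $\ALG(\I)=\Pi+W$, where $\Pi$ is the seller's revenue minus production cost and $W\ge0$ is the buyers' total utility.

Let $\lambda_1=\max_tv_t$. For $2\le i\le k$, let $\lambda_i$ be the highest valuation among the buyers who arrive after unit $i-1$ is sold, with $\lambda_i=-\infty$ if that unit is never sold or no buyer follows. Three facts are immediate:
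\begin{enumerate}
\item[(a)] $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_k$;
\item[(b)] $\lambda_i$ is determined by $P_1,\dots,P_{i-1}$, so it is independent of $P_i$;
\item[(c)] unit $i$ is sold if and only if $P_i\le\lambda_i$.
\end{enumerate}
Define the random threshold
\[
\theta=\max_{i\in[k]}\ \min\{\lambda_i,u_i\}.
\]
The first $\kappa-1$ buyers buy at price $L$ and another buyer follows, so the term $i=\kappa$ is at least $L$. The terms $i<\kappa$ are at most $L$. Hence $\theta\in[L,U]$, and the maximum is attained at some index $j\ge\kappa$.

\begin{lemma}[Seller's Profit]\label{lem:profit}
$\E[\Pi]\ge\E[f^*(\theta)]/\alpha$.
\end{lemma}

\begin{proof}
In every run, $G_i(\lambda_i)\ge G_i(\theta)$ for all $i$. For $i\le j$, this holds because $\lambda_i\ge\lambda_j\ge\theta$ by (a). For $i>j$, we have $\theta\le u_j\le u_{i-1}$, and $P_i$ has no atom since $i>\kappa$, so $G_i(\theta)=0$. Using (c), (b), this inequality and Lemma~\ref{lem:identity}, in that order,
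\[
\E[\Pi]=\sum_{i=1}^k\E\bigl[(P_i-c_i)\one\{P_i\le\lambda_i\}\bigr]
=\sum_{i=1}^k\E[G_i(\lambda_i)]
\ge\sum_{i=1}^k\E[G_i(\theta)]
=\frac{\E[f^*(\theta)]}{\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}[Buyers' Utility]\label{lem:utility}
In every run, $W\ge\sum_t(v_t-\theta)^+$.
\end{lemma}

\begin{proof}
Consider a buyer with $v_t>\theta$. Let $i$ be the unit on offer when this buyer arrives, or let $i=k$ if the stock is exhausted. Then $\lambda_i\ge v_t>\theta\ge\min\{\lambda_i,u_i\}$, which forces $u_i\le\theta$. Since $\theta<v_t\le U=u_k$, we have $i\ne k$, so the stock is not exhausted. The buyer is therefore offered the price $P_i\le u_i\le\theta$, buys, and gains at least $v_t-\theta$. All other buyers have non-negative utility.
\end{proof}

Finally, let $B$ be the set of buyers served by the offline optimum. In every run,
\[
\OPT(\I)=\bigl(|B|\,\theta-f(|B|)\bigr)+\sum_{t\in B}(v_t-\theta)\le f^*(\theta)+W,
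\]
by the definition of $f^*$ and Lemma~\ref{lem:utility}. Taking expectations and using Lemma~\ref{lem:profit} and $\alpha\ge1$,
\[
\OPT(\I)\le\alpha\,\E[\Pi]+\E[W]\le\alpha\,\E[\ALG(\I)].
\]
This proves Theorem~\ref{thm:upper}. \qed

\section{Conclusions and Future Work}

The optimal competitive ratio of \OSDoS is $\crlb$ for every inventory size, and \rDynamic attains it. The two bounds come from evaluating one profit identity at two random points: the stopping value $V$ and the crossing level $\theta$.

Independence of the prices enters the upper bound only through fact (b). It would be interesting to know which other couplings of the same price distributions remain optimal, since correlated prices can reduce tail risk~\cite{NSBT2}. Another question is whether the threshold $\theta$ has an analogue for several items with separate cost functions.

\appendix

\section{Existence and Uniqueness of $\crlb$}\label{app}

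\begin{proposition}
Under Assumption~\ref{ass}, exactly one $\alpha\ge1$ satisfies Definition~\ref{def:alpha}.
\end{proposition}

\begin{proof}
The proofs of Theorems~\ref{thm:lower} and~\ref{thm:upper} show that any solution equals the optimal competitive ratio. So there is at most one.

For existence, we build the breakpoints downward from $U$. The function $A_i(x)=\int_x^U\frac{g(z)}{z-c_i}\,dz$ is a continuous decreasing bijection from $(c_i,U]$ onto $[0,\infty)$, because $g\ge1$ on that interval. Given $\alpha\ge1$, set $b_k=U$ and
\[
b_{i-1}=A_i^{-1}\bigl(A_i(b_i)+\alpha\bigr)\in(c_i,b_i),\qquad i=k,\dots,1.
\]
Each step is valid, since $b_k>c_k$ and $b_i>c_{i+1}\ge c_i$ for $i<k$. The $b_i$ are continuous in $\alpha$. By construction, $g(z)/\bigl(\alpha(z-c_i)\bigr)$ is a probability density on $(b_{i-1},b_i)$. Let $Q_i$ have this density, and consider the continuous function
\[
D(\alpha)=\sum_{i=1}^k\E\bigl[\max\{L,Q_i\}-c_i\bigr]-\frac{f^*(U)}{\alpha}.
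\]
We have $D(1)\le0$, because $f^*(U)=\sum_i(U-c_i)$. Every term of the sum is positive, so $D(\alpha)\ge L-c_1-f^*(U)/\alpha$, which is positive for large $\alpha$. Hence $D$ has a root $\alpha\ge1$, which we now fix.

As in Lemma~\ref{lem:identity}, the events $\{Q_i>L\}$ contribute $\bigl(f^*(U)-f^*(\max\{L,b_0\})\bigr)/\alpha$ to the sum. So $D(\alpha)=0$ becomes
\begin{equation}\label{eq:root}
\sum_{i=1}^k(L-c_i)\Pr(Q_i\le L)=\frac{f^*(\max\{L,b_0\})}{\alpha}.
\end{equation}
The right side is positive, so some $Q_i$ falls below $L$ with positive probability, and thus $b_0<L$. Let $m$ satisfy $b_{m-1}<L\le b_m$, so that $c_m<L$. The probability in \eqref{eq:root} is $1$ for $i<m$, lies in $(0,1]$ for $i=m$, and is $0$ for $i>m$. Comparing \eqref{eq:root} with \eqref{eq:xi} gives $m=\kappa$ and $\Pr(Q_m\le L)=\xi$. The breakpoints $u_i=\max\{L,b_i\}$ therefore satisfy Definition~\ref{def:alpha}.
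\end{proof}

\end{document}
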